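# Lombardi drawings of regular graphs without perfect matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duncan, Eppstein, Goodrich, Kobourov and Nöllenburg characterized the regular graphs that have a Lombardi drawing with all vertices on a circle. Unless the degree is divisible by four, their construction needs a perfect matching, a bipartite 2-factor or a Hamiltonian cycle. We remove these requirements for large classes of graphs by moving some vertices off the circle. We prove that a Lombardi drawing exists for every regular graph of girth at least 13, for every triangle-free regular graph of odd degree, and for every regular graph of degree at most five.

## 1. Introduction

All graphs are finite and simple. A *Lombardi drawing* represents vertices by distinct points of the plane and edges by circular arcs or line segments. No edge may contain a vertex other than its ends, and the edges at each vertex must be equally spaced in angle. Crossings are allowed. The drawing is *circular* if all vertices lie on one circle.

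### Previous results

The best general existence theorem for regular graphs that I know of is the original one.

**Theorem A** (Duncan, Eppstein, Goodrich, Kobourov and Nöllenburg [1]). *A $d$-regular graph has a circular Lombardi drawing if and only if one of the following holds:*

- *$4\mid d$;*
- *$d$ is odd and the graph has a perfect matching;*
- *$d\equiv2\pmod4$ and the graph has a Hamiltonian cycle or a bipartite 2-factor.*

The journal version of [1] also shows that the last case is NP-complete to decide.

Later, Eppstein [2] proved that all planar graphs of maximum degree three have planar Lombardi drawings, and Kindermann et al. [3] proved the same for 4-regular polyhedral graphs. Some non-regular graphs have no Lombardi drawing, although two arcs per edge always suffice [4]. Jungeblut [5] showed that deciding Lombardi drawability with prescribed cyclic edge orders is $\exists\mathbb R$-complete.

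For regular graphs of degree at least three that fail the conditions of Theorem A, the only general existence result I know is Eppstein's, which covers planar cubic graphs.

### New result

**Theorem 1.** *A $d$-regular graph $G$ has a Lombardi drawing in each of the following cases:*

**(a)** *$G$ has girth at least 13, with $d$ arbitrary;*

**(b)** *$d$ is odd and $G$ is triangle-free;*

**(c)** *$d\le5$.*

No factor, connectivity or planarity assumption is made, and the girth bound is independent of $d$. I do not settle whether every regular graph has a Lombardi drawing. The smallest degree left open is six.

Theorem 1 goes beyond Theorem A in **every** degree $d\ge3$ not divisible by four. To see this, start with a $d$-regular bipartite graph of very large girth. Delete a vertex and join two of its former neighbours. The result has odd order and has $d-2$ vertices of degree $d-1$. Take $d$ copies of it and a set $S$ of $d-2$ new vertices, and match the deficient vertices of each copy to $S$.

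The resulting graph is $d$-regular and has arbitrarily large girth. Deleting $S$ leaves at least $|S|+2$ odd components. So there is no perfect matching, no bipartite 2-factor and no Hamiltonian cycle, and hence no circular Lombardi drawing.

### Method

As in [1], we place the main part of the graph on a circle, here the real line, and obtain edge directions from a Petersen decomposition. The Gallai–Edmonds theorem lets us move the defects of the required matchings into isolated positions. We repair each defect either by lifting a few vertices off the line (Sections 4 and 5) or by moving a piece of the graph to a small circle of its own (Section 6). The second operation is related to Eppstein's gluing of cubic drawings along bridges [2].

Theorem A covers $4\mid d$. Graphs with $d\le2$ can be drawn using disjoint segments or circles. **From now on, $d\ge3$ and $4\nmid d$.**

## 2. Coordinates

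Put $\omega=e^{2\pi i/d}$, and let $\chi(z)=z/\bar z$ for $z\ne0$. We draw on the Riemann sphere, with all vertices at finite points, and allow edges to pass through $\infty$. At the end, a Möbius transformation sending a point outside the drawing to $\infty$ gives a drawing in the plane with the same angles.

If $t(\cdot)$ is the unit tangent of an oriented circle or line, then any two distinct finite points $p,q$ on it satisfy

$$t(p)\,t(q)=\chi(p-q).\tag{1}$$

This is clear for a line. For the unit circle, $t(p)=\pm ip$ and $\chi(p-q)=-pq$. The general case follows by similarity.

A *labelling* of $G$ assigns an element $\ell_{uv}\in\mathbb Z_d$ to the end $u$ of each edge $uv$, so that each vertex carries every label exactly once. Write

$$\theta_{uv}=\ell_{uv}+\ell_{vu}.$$

A *placement* assigns distinct points $z_v\in\mathbb C$ to the vertices, together with unit complex numbers $a_v$ called *frames*. We want the edge $uv$ to leave $u$ in direction $ia_u\omega^{\ell_{uv}}$. These directions are equally spaced at each vertex.

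For any two distinct vertices, define

$$T(u,v)=T(v,u)=\frac{\chi(z_u-z_v)}{a_ua_v}.$$

**Lemma 2.** *The edge $uv$ can be drawn as an arc with the desired directions at both ends if*

$$T(u,v)=\omega^{\theta_{uv}}.\tag{E}$$

*This arc avoids a third vertex $w$ if*

$$\frac{T(w,u)}{T(w,v)}\ne-\omega^{\ell_{uv}-\ell_{vu}}.\tag{N}$$

*Proof.* Take the oriented circle or line through $z_u$ and $z_v$ with $t(z_u)=ia_u\omega^{\ell_{uv}}$. By (1) and (E), we have $-t(z_v)=ia_v\omega^{\ell_{vu}}$. So its arc from $z_u$ to $z_v$ has the desired directions.

If $z_w$ lies on this circle or line, then (1) gives $\chi(z_w-z_u)/\chi(z_w-z_v)=t(z_u)/t(z_v)$. This is equality in (N). ∎

A *ground vertex* is one that we place on the real line with frame $1$. Any two ground vertices have $T=1$. Hence an edge $uv$ between ground vertices satisfies (E) whenever $\theta_{uv}=0$, regardless of their positions. Since $4\nmid d$, such an edge also has

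$$-\omega^{\ell_{uv}-\ell_{vu}}=-\omega^{2\ell_{uv}}\ne1.\tag{2}$$

In particular, it avoids all other ground vertices.

## 3. Combinatorial tools

The first lemma is Petersen's decomposition, in the form we need.

**Lemma 3.** *If a graph has maximum degree at most $2r$, its edge ends can be labelled with $\pm1,\dots,\pm r$ so that the labels at each vertex are distinct and the two labels on each edge sum to zero.*

*Proof.* Join a new vertex to all vertices of odd degree, orient along Euler tours, and delete the new vertex. All in-degrees and out-degrees are now at most $r$. Split each vertex into an in-copy and an out-copy. By König's theorem, the resulting bipartite graph has a proper edge colouring with colours $1,\dots,r$. Label an edge of colour $j$ with $j$ at its tail and $-j$ at its head. ∎

Let $\delta(U)$ denote the set of edges with exactly one end in $U$.

**Lemma 4.** *Let $\Gamma$ have maximum degree at most $k$, where $k\ge1$. There are a vertex set $S$ and odd components $C_1,\dots,C_t$ of $\Gamma-S$, possibly with $t=0$, such that:*

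- *$|\delta(C_j)|<k$ for every $j$;*
- *for every choice of $x_j\in C_j$, some matching of $\Gamma$ leaves exactly $x_1,\dots,x_t$ uncovered.*

*Proof.* We use the Gallai–Edmonds theorem in the form of [6, Theorem 2.2.3]. It gives a set $S$ that can be matched to distinct components of $\Gamma-S$, such that every component of $\Gamma-S$ is factor-critical. This means that deleting any one vertex of the component leaves a graph with a perfect matching.

Call a component *heavy* if at least $k$ edges leave it. Any $q$ heavy components have at least $q$ neighbours in $S$. By Hall's theorem, the heavy components can be matched into $S$.

The Mendelsohn–Dulmage theorem [7] says that if a set on one side of a bipartite graph and a set on the other side can each be covered by a matching, then one matching covers both. So some matching between $S$ and the components covers $S$ and all heavy components. Let $C_1,\dots,C_t$ be the unmatched components, and extend the matching inside all components by factor-criticality. ∎

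Call a vertex of $U$ *interior* if all its neighbours lie in $U$.

**Lemma 5.** *Let $U$ be a nonempty set of vertices, each of degree $k\ge3$ in a graph $\Gamma$, with $|\delta(U)|<k$.*

1. *$U$ contains two adjacent interior vertices.*
2. *If $\Gamma$ has girth at least 13, then $|U|\ge(k-1)^6$.*

*Proof.* If $|U|\le k$, then $|\delta(U)|\ge|U|(k-|U|+1)\ge k$, a contradiction. Thus $|U|>k$. Fewer than $k$ vertices of $U$ are non-interior. So there is an interior vertex $x$, and one of its $k$ neighbours is also interior.

For part 2, the paths of length at most six starting at $x$ form a tree with $k(k-1)$ vertices at depth two. Each of these vertices determines a branch, consisting of its parent edge and all edges below it. The branches are edge-disjoint, so at least $(k-1)^2$ of them contain no edge of $\delta(U)$. Each such branch lies in $U$ and has $(k-1)^4$ vertices at depth six. ∎

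## 4. Lifting vertices off the line

For $d\equiv2\pmod4$, write

$$d=4m+2,\qquad h=d/2,\qquad I=\{-m,\dots,m\}\subset\mathbb Z_d.$$

Then $\mathbb Z_d$ is the disjoint union of $I$ and $h+I$. At a ground vertex, labels in $I$ point into the upper half-plane, and labels in $h+I$ point into the lower half-plane.

**Lemma 6.** *Let $G$ be a labelled, triangle-free, $d$-regular graph. Let $L\subseteq V(G)$ induce a forest, and suppose that every vertex outside $L$ has at most one neighbour in $L$. For $y\in L$, put $B_y=N(y)\setminus L$. Assume the following.*

**(L1)** *$\theta=0$ on all edges of $G-L$.*

**(L2)** *For each $y\in L$, the values $\theta_{yw}$ with $w\in B_y$ are distinct.*

**(L3)** *If $d$ is even, then for each $y\in L$ there is $\sigma_y\in\{0,h\}$ such that every $u\in B_y$ satisfies*

$$\ell_{uy}\in\sigma_y+I\qquad\text{or}\qquad h+\ell_{yu}-\ell_{uy}\notin\{\theta_{yw}:w\in B_y\}.$$

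*Then $G$ has a Lombardi drawing.*

*Proof.* The vertices outside $L$ will be ground vertices. A vertex $y\in L$ will lie in the upper half-plane, unless $d$ is even and $\sigma_y=h$, in which case it will lie in the lower half-plane.

First place the ground vertices with no neighbour in $L$ at arbitrary distinct real points. Order $L$ so that each vertex has at most one earlier neighbour in $L$, called its *parent*. We add the sets $\{y\}\cup B_y$ in this order. We maintain that the placed vertices are distinct, and that each edge between placed vertices satisfies (E) and avoids all other placed vertices. By (L1) and (2), conditions involving only ground vertices hold automatically once those vertices are distinct.

**Placing $y$ and $B_y$.** Call these vertices *new* and the previously placed vertices *old*. For an old vertex $o$, define a function of a real variable $p$ by

$$t_o(p)=\chi(p-z_o)/a_o.$$

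If $o$ is a ground vertex, then $t_o=1$. Otherwise $t_o$ is a rational function whose only zero is $z_o$ and whose only pole is $\bar z_o$. Consequently,

$$t_o/t_{o'}\text{ is nonconstant whenever }o\ne o'\text{ are not both ground vertices.}\tag{3}$$

Set $z_y=p\pm i\varepsilon$ in the prescribed half-plane, with $p$ and $\varepsilon>0$ to be chosen. If $y$ has a parent $x$, define $a_y$ by (E) for $xy$. Otherwise put $a_y=\chi(p-i)$. As $\varepsilon\to0$, the frame $a_y$ tends to a nonconstant rational function $A(p)$. When there is a parent, $A=\omega^{-\theta_{xy}}t_x$.

Exclude the finitely many $p$ that satisfy $A(p)^d=1$ or are positions of old vertices. The map $s\mapsto\chi(z_y-s)$ is a bijection from $\mathbb R$ to the unit circle with $1$ removed. For small $\varepsilon$, we can therefore place each $w\in B_y$ at the real solution of

$$\chi(z_y-z_w)=a_y\omega^{\theta_{yw}}.$$

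These points are distinct by (L2). The right side stays away from $1$, so $z_w=p+O(\varepsilon)$. Thus the new vertices are distinct from the old ones for small $\varepsilon$. All edges between placed vertices now satisfy (E).

**Incidences among new vertices.** Since $G$ is triangle-free, we need only check that the edge $yu$ avoids $w$, for distinct $u,w\in B_y$. Here (N) reads

$$\omega^{\theta_{yw}}\ne-\omega^{\ell_{yu}-\ell_{uy}}.$$

This always holds for odd $d$. For even $d$, it holds under the second alternative in (L3).

Under the first alternative, the edge leaves $z_u$ transversally into the open half-plane containing $z_y$. Its supporting circle meets that half-plane in a single open arc, which starts at $z_u$ and contains $z_y$. So the edge meets the real line only at $z_u$, and it avoids $w$.

**Incidences involving both new and old vertices.** As $\varepsilon\to0$, for old $o$ and $w\in B_y$,

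$$T(w,o)\to t_o(p),\qquad T(y,o)\to t_o(p)/A(p).$$

The table lists all remaining triples that do not consist entirely of ground vertices. The letter $c$ denotes a nonzero constant independent of $p$.

| Edge $uv$ | Third vertex $w$ | Limit of $T(w,u)/T(w,v)$ |
|---|---|---|
| $u,v$ old | new | $t_u/t_v$ |
| $u=y,\ v\in B_y$ | old | $1/A$ |
| $u\in B_y$, $v$ old (hence ground) | old, in $L$ | $c\,t_w$ |
| $u\in B_y$, $v$ old (hence ground) | $y$ | $c\,A$ |
| $u=y$, $v$ the parent $x$ | old | $c\,t_w/t_x$ |
| $u=y$, $v$ the parent $x$ | in $B_y$ | $c/t_x$ |

By (3), each limit is a nonconstant rational function of $p$, except in the first row when $u$ and $v$ are both ground vertices. In that case the limit is $1$, which differs from the right side of (N) by (2).

So for all but finitely many $p$, every limit differs from the corresponding right side of (N). Fix such a $p$ and take $\varepsilon$ sufficiently small. Then (N) holds for all these triples, which completes the induction. ∎

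### Proof of Theorem 1(b)

Apply Lemma 4 to $G$ with $k=d$. By Lemma 5, each $C_j$ contains adjacent interior vertices $x_j,y_j$. Let $M$ be a matching that leaves exactly the $x_j$ uncovered, and let $L=\bigcup_j\{x_j,y_j\}$.

The set $L$ induces a matching. All neighbours of $x_j$ and $y_j$ lie in $C_j$, and $G$ is triangle-free. Hence every vertex outside $L$ has at most one neighbour in $L$.

Deleting the edges of $M$ and all edges $x_jy_j$ leaves maximum degree at most $d-1$. Label the remaining graph by Lemma 3 with $r=(d-1)/2$, and label both ends of each edge of $M$ with $0$. Every vertex outside $L$ now carries each label once, and (L1) holds.

For $y\in L$, the labels $\ell_{wy}$ with $w\in B_y$ are distinct, because they are the negatives of distinct labels at $y$. Replace the labels at $y$ by

$$\ell_{yw}:=\ell_{wy}\qquad(w\in B_y),$$

and give the one unused label to the remaining edge at $y$. Then $\theta_{yw}=2\ell_{wy}$. These values are distinct because $d$ is odd. So (L2) holds, and Lemma 6 applies. ∎

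## 5. Proof of Theorem 1(a)

By part (b), we may assume that $d=4m+2\ge6$. There are two new difficulties. The labels $0$ and $h$ each require a matching, and we must arrange (L3).

### Step 1: a first matching with separated defects

Apply Lemma 4 to $G$ with $k=d$. By Lemma 5, each $C_j$ has at least $(d-1)^6$ vertices. At most $\sum_{q=1}^5(d-1)^q<(d-1)^6$ of them are within distance five of the complement of $C_j$. So $C_j$ contains a vertex whose entire ball of radius five lies in $C_j$.

Choose one such vertex in each $C_j$, and call the resulting set $X_0$. Let $M_0$ be a matching that leaves exactly $X_0$ uncovered. The balls of radius five around the vertices of $X_0$ are pairwise disjoint. By the girth assumption, each of them induces a tree.

### Step 2: a second matching

For each $x\in X_0$, choose a neighbour $x'$. Obtain $\Gamma$ from $G$ by deleting the edges of $M_0$ and all edges $xx'$. In $\Gamma$, the vertices $x'$ have degree $d-2$, and all other vertices have degree $d-1$.

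Apply Lemma 4 to $\Gamma$ with $k=d-1$. Call a component given by the lemma *special* if it contains some $x'$, and *ordinary* otherwise.

**Claim.** *Every ordinary component $D$ has at least $2d^4$ vertices whose distance in $G$ from $X_0$ is at least five.*

Let $F$ be the set of these vertices and put $R=D\setminus F$. The radius-five balls around $X_0$ are disjoint and induce trees. Therefore $R$ induces a forest, and each vertex of $F$ has at most one neighbour in $R$. Summing degrees in $\Gamma$ over $R$ gives

$$(d-1)|R|\le2|R|+|F|+(d-2).$$

Thus $3|R|\le|F|+d$, and so $4|F|\ge3|D|-d$. By Lemma 5 and $d\ge6$,

$$|D|\ge(d-2)^6\ge16(2d/3)^4>3d^4.$$

The claim follows.

Haxell's theorem [8] states that if the vertices of a graph of maximum degree at most $\Delta$ are partitioned into classes of size at least $2\Delta$, then some independent set contains one vertex from each class. Apply it to the sets $F$, joining two vertices when their distance in $G$ is at most four. This auxiliary graph has maximum degree at most $d^4$. We obtain a set $X_1$ with one vertex in each ordinary component, such that

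$$\text{the vertices of }X=X_0\cup X_1\text{ have pairwise distance at least five in }G.\tag{4}$$

Take a matching of $\Gamma$ that leaves uncovered exactly $X_1$ and one vertex $x'$ in each special component. For each such $x'$, add the edge $xx'$. Call the resulting edge set $M_1$. It is disjoint from $M_0$, and the degrees are as follows.

| Vertex | Degree in $M_0$ | Degree in $M_1$ |
|---|---|---|
| outside $X$ | 1 | 1 |
| in $X_0$ | 0 | 1 or 2 |
| in $X_1$ | 1 | 0 |

### Step 3: preliminary labels

Label both ends of each edge of $M_0$ with $0$, and both ends of each edge of $M_1$ with $h$.

In the graph formed by the remaining edges, every degree is $4m$, except that some vertices of $X$ have degree $4m+1$. At each of these, temporarily detach one edge end and attach it to a new vertex. Apply Lemma 3 with $r=2m$, and then reattach those ends. The labels $\pm1,\dots,\pm2m$ are exactly $\mathbb Z_d\setminus\{0,h\}$.

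Now $\theta=0$ on every edge. Each vertex outside $X$ carries every label once. At each vertex of $X$, exactly one label occurs twice and no other label is repeated.

### Step 4: choosing the lifted vertices

For $b\in I$, define the multiset

$$P_b=(h+I)\ \uplus\ \{\gamma:-m<\gamma\le b\}\ \uplus\ \{\gamma:b\le\gamma<m\}.$$

If $|b|<m$, it omits $\pm m$, contains $b$ twice, and contains every other residue once. Also, $P_{\pm m}=\mathbb Z_d\setminus\{\mp m\}$.

Let $x\in X$. Exactly one value is repeated among the labels $\ell_{wx}=-\ell_{xw}$. Write this value as $\sigma+b$, with $\sigma\in\{0,h\}$ and $b\in I$. Put into $L$ the vertex $x$ and all its neighbours $y$ with $\ell_{yx}=\sigma\pm m$. Set $\sigma_v=\sigma$ for each of these vertices $v$. Do this for every $x\in X$.

By (4) and the girth assumption, $L$ induces a forest of stars, and every vertex outside $L$ has at most one neighbour in $L$. Moreover, for every $v\in L$,

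$$\text{the labels }\ell_{wv}\ (w\in B_v)\text{ form a submultiset of }\sigma_v+P_b\text{ for some }b\in I.\tag{5}$$

For $v=x\in X$, this follows from the choice of $L$. For a lifted neighbour $y$ with $\ell_{yx}=\sigma\pm m$, the labels in question are exactly $\mathbb Z_d\setminus\{\sigma\mp m\}=\sigma+P_{\pm m}$.

### Step 5: relabelling the lifted vertices

To each occurrence $\gamma$ in $P_b$, assign a residue $\alpha$ as follows.

| $\gamma$ | $\alpha$ | $\alpha+\gamma$ |
|---|---|---|
| $h+j$, with $j\in I$ | $j$ | $h+2j$ |
| $-m<\gamma\le b$ | $h+\gamma-1$ | $h+2\gamma-1$ |
| $b\le\gamma<m$ | $h+\gamma+1$ | $h+2\gamma+1$ |

This assignment has three properties.

1. The values $\alpha$ are distinct. The first row uses $I$, and the other two rows together use $h+(I\setminus\{b\})$.
2. The sums $\alpha+\gamma$ are distinct and nonzero modulo $d$. The first row gives $1,3,\dots,d-1$, and the other two rows together give $2,4,\dots,d-2$.
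3. In the first row, $h+\alpha-\gamma=0$. In the other two rows, $\gamma\in I$.

For $v\in L$, use (5) to write $\ell_{wv}=\sigma_v+\gamma$, with different vertices $w\in B_v$ using different occurrences $\gamma$ in $P_b$. Replace the labels at $v$ by $\ell_{vw}:=\sigma_v+\alpha$. Assign the unused labels bijectively to the edges joining $v$ to other vertices of $L$.

By property 1, this is a labelling. Since $2\sigma_v=0$, we have

$$\theta_{vw}=\alpha+\gamma,\qquad h+\ell_{vw}-\ell_{wv}=h+\alpha-\gamma.$$

Property 2 gives (L2), and properties 2 and 3 give (L3). The labels on $G-L$ have not changed, so (L1) holds. Lemma 6 now gives a Lombardi drawing of $G$. ∎

## 6. Degrees three and five

When $G$ has triangles, adjacent vertices may share neighbours, and Lemma 6 need not apply. We instead move whole pieces of $G$ to small circles.

**Lemma 7.** *Let $d$ be odd, and let $G$ be a labelled $d$-regular graph. Let $W_1,\dots,W_t$ be disjoint vertex sets with no edges between different sets. Call all other vertices ground vertices. Suppose that each $W_j$ has one of two types.*

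**(I)** *Every vertex of $W_j$ has at most one ground neighbour.*

**(II)** *The cut $\delta(W_j)$ consists of edges at a ground vertex $u_j$ and one further edge $v_js_j$. Here $v_j\in W_j$ is adjacent to $u_j$, and $u_j$ has no neighbour in any other $W_l$.*

*Suppose also that $\theta=0$ on all edges outside these cuts, and that adjacent edges of the same cut have different values of $\theta$. Then $G$ has a Lombardi drawing.*

*Proof.* Choose distinct centres $c_j$ in the upper half-plane, and let $0\le r<\min_j\operatorname{Im}c_j$. A vertex $w\in W_j$ with frame $a_w$ will be placed at

$$z_w=c_j+ira_w.$$

If $r>0$ and $w,w'\in W_j$ have different frames, then their positions differ and $\chi(z_w-z_{w'})=a_wa_{w'}$. Thus $T(w,w')=1$, and (E) holds for edges inside $W_j$.

For an edge from $w\in W_j$ to a ground vertex $s$, condition (E) is

$$c_j+ira_w-z_s=a_w\omega^{\theta_{ws}}\,(\bar c_j-ir\bar a_w-z_s).$$

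Solving for $a_w$ gives

$$a_w=\omega^{-\theta_{ws}}\,\chi\bigl(c_j+ir\omega^{\theta_{ws}}-z_s\bigr).\tag{6}$$

Temporarily allow ground positions in $\mathbb R\cup\{\infty\}$, with $\chi(c-\infty)=1$. Then (6) is a bijection between positions $z_s$ and frames $a_w$. Both it and its inverse are real-analytic, also in $c_j$ and $r$.

Take the following as free parameters:

- the distinct centres $c_j$;
- the positions of all ground vertices other than the $u_j$;
- the frames of the vertices in the sets $W_j$ that have no ground neighbour.

Equation (6) determines everything else. In type (II), it determines first $a_{v_j}$ from $z_{s_j}$, then $z_{u_j}$, and then the frames of the other neighbours of $u_j$ in $W_j$. The position $z_{s_j}$ is free, because $s_j$ is not any of the $u_l$.

Set $r=0$ for now. Define $T=1$ on pairs within one $W_j$ and on pairs of ground vertices, and use the usual formula on all other pairs. We claim that some choice of parameters satisfies these three conditions:

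1. the ground positions are finite and distinct;
2. the frames within each $W_j$ are distinct;
3. (N) holds for every edge and every third vertex.

These are finitely many real-analytic inequations on a connected manifold. So it suffices to show that none of them fails identically.

*Condition 1.* Only the positions $z_{u_j}$ need attention. They satisfy

$$\chi(c_j-z_{u_j})=\omega^\beta\chi(c_j-z_{s_j}),\qquad\beta=\theta_{v_ju_j}-\theta_{v_js_j}\ne0.$$

Take $z_{s_j}=0$ and choose $c_j$ with $\omega^\beta\chi(c_j)\ne1$. Then $z_{u_j}$ is finite and nonzero. Multiplying $c_j$ by a positive number multiplies $z_{u_j}$ by the same number and moves no other ground vertex. So $z_{u_j}$ is not identically equal to $\infty$ or to another ground position.

*Condition 2.* If two vertices of $W_j$ have a common ground neighbour, their frames differ by (6) and the hypothesis on $\theta$. Otherwise their frames can be varied independently.

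*Condition 3.* Put $c_j=i+j\eta$ with $\eta>0$. Set all free ground positions to $\infty$ and all free frames to $1$. Then every frame is a $d$-th root of unity. So is each $\chi(c_j-z_{u_j})$, and $c_j-z_{u_j}$ does not depend on $\eta$. Also, $\chi(c_j-c_l)=1$ for $j\ne l$.

It follows that $T(v,w)^d\to1$ for every pair $v,w$ as $\eta\to0$. The right side of (N) has $d$-th power $-1$, because $d$ is odd. Thus (N) holds for small $\eta$.

This proves the claim. Fix parameters satisfying all three conditions. By continuity, the conditions persist for small $r>0$. All vertices are then distinct, our conventions for $T$ agree with its definition, and (E) holds on every edge. Lemma 2 gives the drawing. ∎

### Proof of Theorem 1(c)

It remains to treat $d\in\{3,5\}$. Apply Lemma 4 with $k=d$. Since $d$ and $|C_j|$ are odd, $|\delta(C_j)|$ is odd. So it equals $1$ when $d=3$, and it equals $1$ or $3$ when $d=5$.

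For each $j$, choose a set $W_j$ and an edge $e_j\in\delta(W_j)$ as follows.

- If no vertex of $C_j$ is incident with two edges of $\delta(C_j)$, take $W_j=C_j$ and any $e_j$.
- If a vertex $u\in C_j$ is incident with three such edges, take $W_j=C_j\setminus\{u\}$. Its cut consists of two edges at $u$. Take either one as $e_j$.
- If a vertex $u\in C_j$ is incident with exactly two such edges, take $W_j=C_j\setminus\{u\}$. Its cut consists of three edges at $u$ and one further edge. Take this further edge as $e_j$.

The $C_j$ are components of $G-S$, so there are no edges between them. Hence the sets $W_j$ are pairwise nonadjacent, and each has type (I) or (II). In every case, $e_j$ is adjacent to at most two other edges of $\delta(W_j)$.

Let $x_j$ be the end of $e_j$ in $W_j$, and let $M$ be a matching that leaves exactly the $x_j$ uncovered. Label both ends of each edge of $M$ with $0$. Deleting the edges of $M$ and all the $e_j$ leaves maximum degree at most $d-1$. Label the remaining graph by Lemma 3 with $r=(d-1)/2$. Complete the labelling by assigning the unused labels to the ends of the $e_j$.

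Now $\theta=0$ on all edges other than the $e_j$. The label of $e_j$ at $x_j$ is $0$. Its label at its ground end is nonzero, because that vertex is covered by $M$.

If $d=3$, every cut has one edge, and Lemma 7 applies.

Let $d=5$. For $e\in\delta(W_j)$, write $g_e$ for its label at the ground end. Multiply all labels at vertices of $W_j$ by a residue $\lambda_j\in\{2,3,4\}$. This gives another labelling and keeps $\theta=0$ inside $W_j$. On the cut we obtain

$$\theta_e=(1-\lambda_j)g_e\quad(e\ne e_j),\qquad\theta_{e_j}=g_{e_j}\ne0.$$

Two adjacent edges of this cut other than $e_j$ have different values of $g$. Indeed, before the multiplication, their labels at the common end were distinct, and these labels were either their two $g$-values or the negatives of them. So their values of $\theta$ differ.

Finally, for each cut edge $e$ adjacent to $e_j$, the equation $(1-\lambda_j)g_e=g_{e_j}$ excludes at most one value of $\lambda_j$. There are at most two such edges, so one of the three values remains available. With this choice for every $j$, Lemma 7 applies. ∎
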